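\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The smooth Hasse principle for semistable systems of cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of variables needed to guarantee the smooth Hasse principle for a semistable system of $r$ cubic forms over $\Q$ has exact order $r^2$. In particular, no bound linear in $r$ suffices. The lower bound comes from an explicit system in $3r(r-1)/2$ variables. The same construction gives systems of cubic polynomials with semistable leading parts that have nonsingular solutions everywhere locally and no rational solution at all. It also shows that quadratically many variables are needed before the reduction of a $p$-adic minimal model must have a nonsingular zero, however large the residue field.
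\end{abstract}
\maketitle

\section{Introduction}

Let $F=(F_1,\ldots,F_r)$ be a system of cubic forms in $N$ variables over a field $k$. A common zero of the $F_i$ is \emph{nonsingular} if the Jacobian matrix has rank $r$ there. When $k=\Q$, we say that $F$ satisfies the \emph{smooth Hasse principle} if it either has a nonsingular rational zero, or has no nonsingular zero over some completion of $\Q$. The group $\SL_r\times\SL_N$ acts on systems by recombining the forms and changing the variables. We call $F$ \emph{semistable} if the closure of its orbit over $\overline{k}$ does not contain $0$.

Birch \cite{Birch} showed that $r$ rational cubic forms have a nontrivial rational zero once $N$ is large in terms of $r$. Schmidt \cite{Schmidt} proved that $O(r^5)$ variables suffice, Dietmann \cite{Dietmann08} reduced this to $O(r^4)$, and the recent preprint \cite{Semi} reaches $O(r^2)$. Dietmann \cite{Dietmann26} has also obtained a quadratic bound over $\Q_p$ for $p\ge 5$. The known lower bounds are linear in $r$. For systems defining a smooth complete intersection, Rydin Myerson \cite{RM19} proves the Hasse principle as soon as $N\ge 25r$.

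The approach of \cite{Semi} reduces the general problem to semistable systems. That paper asks whether there is an absolute constant $C$ such that every semistable system with $N\ge Cr$, and with a nonsingular zero over each $\Q_p$, has a nontrivial rational zero. The natural way to prove this would be to extend Rydin Myerson's theorem from smooth systems to semistable ones, and so to obtain the smooth Hasse principle for them in linearly many variables.

In this paper we show that this extension is false, and we determine the correct order of magnitude. Let $S(r)$ be the least integer such that the smooth Hasse principle holds for every semistable system of $r$ cubic forms over $\Q$ in at least $S(r)$ variables.

\begin{theorem}\label{thm:main}
For every $r\ge 3$ we have
\[ \tfrac32\, r(r-1) \;<\; S(r) \;\le\; 72r^2+1. \]
\end{theorem}

The new part is the lower bound. The upper bound follows quickly from the work of Rydin Myerson, and we include it to show that the exponent $2$ is right.

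Theorem~\ref{thm:main} falls short of answering the question of \cite{Semi} as it is posed, because our examples have singular rational zeros. We do not decide that question, and we do not improve the bound in Birch's theorem. For inhomogeneous equations the singular zeros can be removed, and the corresponding question has a negative answer.

\begin{theorem}\label{thm:poly}
For every $r\ge3$ there are $r$ cubic polynomials over $\Z$ in $3r(r-1)/2$ variables, whose cubic parts form a semistable system, that have a nonsingular common zero over every completion of $\Q$ but no common zero over $\Q$.
\end{theorem}

In fact a linear bound $N\ge Cr$ places essentially no restriction on the arithmetic of the nonsingular zeros. Note that every variety over $\Q$ has a dense open subset $U$ of the kind in the next statement.

\begin{theorem}\label{thm:universal}
Let $U$ be an affine variety over $\Q$, defined by equations whose differentials are independent at every point of $U$. There is an integer $s$ with the following property. For every sufficiently large multiple $r$ of $s$ there are a semistable system of $r$ cubic forms over $\Q$ in $3r(r-s)/(2s)$ variables, an open subset $X^\circ$ of its locus of nonsingular zeros, and a morphism $X^\circ\to U$, such that
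\begin{enumerate}
\item $X^\circ$ contains every nonsingular real zero;
\item $X^\circ(L)\to U(L)$ is surjective for every field $L\supset\Q$.
\end{enumerate}
\end{theorem}

Finally, we consider $p$-adic fields. The standard method there is to pass to a minimal integral model, find a nonsingular zero of its reduction, and apply Hensel's lemma. Heath-Brown \cite{HB} shows that this works for $r$ quadratic forms in $4r+1$ variables when the residue field is large. For cubic forms, the method has so far needed quadratically many variables \cite{Dietmann26,Semi}. A model with semistable reduction is minimal, since some invariant takes a unit value on it. The following theorem therefore shows that minimality alone cannot give a smaller order.

\begin{theorem}\label{thm:local}
Let $p$ be an odd prime and let $r\ge3$ be odd. There is a system of $r$ cubic forms over $\Z_p$ in $3r(r-1)/2$ variables, defining a smooth complete intersection over $\Q_p$, whose reduction is semistable and has no nonsingular zero over $\overline{\F}_p$.
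\end{theorem}

In Section~\ref{sec:koszul} we construct a semistable system whose members satisfy a linear relation with quadratic coefficients. In Section~\ref{sec:zeros} we perturb this system, so that the relation becomes an equation of our choice, and deduce all the negative results above. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}.

\section{A semistable system with a quadratic syzygy}\label{sec:koszul}

In this section $k$ is an algebraically closed field of characteristic different from $2$.

\subsection{The system}
Fix integers $m\ge3$ and $s\ge1$. We use the variables
\[ x^\nu_{ij}\quad(1\le i<j\le m,\ 1\le\nu\le s),\qquad
   y_{ja}\quad(1\le j\le m,\ 1\le a\le s(m-1)), \]
with the conventions $x^\nu_{ji}=-x^\nu_{ij}$ and $x^\nu_{ii}=0$. Let $V_x$ and $V_y$ be the spans of the two sets of variables. Then
\begin{equation}\label{eq:dims}
\dim V_y=2\dim V_x=sm(m-1),\qquad N=\tfrac32\,sm(m-1).
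\end{equation}
Put
\[ q_j=\sum_a y_{ja}^2,\qquad q=\sum_{j=1}^m q_j,\qquad
   K^\nu_i=\sum_{j=1}^m x^\nu_{ij}\,q_j . \]
Thus $K=(K^\nu_i)$ is a system of $r=sm$ cubic forms. No two of them share a monomial, so they are linearly independent. We write $W$ for their span. Since the matrices $(x^\nu_{ij})$ are alternating, we have the Koszul relations
\begin{equation}\label{eq:syzygy}
\sum_{i=1}^m q_iK^\nu_i=0\qquad(1\le\nu\le s).
\end{equation}

\subsection{Semistability}
We use the following form of Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kempf}. For a one-parameter subgroup $\lambda$ of a reductive group $G$, write $P(\lambda)$ for the associated parabolic subgroup.

\begin{theorem}[Kempf]\label{thm:kempf}
Let $G$ be a connected semisimple group over $k$, and let $v\ne0$ be a vector in a representation of $G$ whose orbit closure contains $0$. Then there are a proper parabolic subgroup $P$ and a nonempty set $\Lambda$ of one-parameter subgroups such that
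\begin{enumerate}
\item every $\lambda\in\Lambda$ satisfies $P(\lambda)=P$ and $\lim_{\tau\to0}\lambda(\tau)v=0$;
\item $\Lambda$ is stable under conjugation by $P$;
\item $P$ contains the stabilizer of the line $kv$.
\end{enumerate}
\end{theorem}

Let $H\subset\GL_N$ be the group of linear substitutions that preserve $W$.

\begin{lemma}\label{lem:irred}
The group $H$ acts irreducibly on $W$. Every $H$-stable subspace of $V_x\oplus V_y$ is one of $0$, $V_x$, $V_y$ and $V_x\oplus V_y$.
\end{lemma}

\begin{proof}
Let $H_0\subset H$ be generated by the following substitutions.
\begin{enumerate}
\item The torus $y_{ja}\mapsto t_jy_{ja}$, $x^\nu_{ij}\mapsto u_\nu(t_it_j)^{-2}x^\nu_{ij}$. It multiplies $K^\nu_i$ by $u_\nu t_i^{-2}$.
\item For each $j$, the permutations and sign changes of the variables $y_{ja}$. These fix every $K^\nu_i$.
\item The permutations of the index set $\{1,\ldots,m\}$, and those of $\{1,\ldots,s\}$. These permute the $K^\nu_i$.
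\end{enumerate}
The torus acts on the lines $kK^\nu_i$ by distinct characters, and $H_0$ permutes these lines transitively. So $W$ is irreducible under $H_0$. The same argument applies to $V_x$. It also applies to $V_y$, with the group of sign changes in place of the torus. Finally, the irreducible $H_0$-modules $V_x$ and $V_y$ have different dimensions, so their direct sum has only the four submodules listed.
\end{proof}

\begin{proposition}\label{prop:semistable}
Let $E=(E^\nu_i)$ be any system of $r$ cubic forms in the variables $y_{ja}$ alone, possibly zero. Then $K+E$ is semistable.
\end{proposition}

\begin{proof}
Suppose that $K$ is not semistable, and apply Theorem~\ref{thm:kempf} with $G=\SL_r\times\SL_N$ and $v=K$. Each element of $H$, together with its action on $W$, gives an element of $\GL_r\times\GL_N$ fixing $K$. After rescaling both components we obtain an element of $G$ stabilizing the line $kK$, and this element lies in $P$. Hence the two flags defining $P$ are $H$-stable. By Lemma~\ref{lem:irred}, $P$ is the product of $\SL_r$ and the stabilizer in $\SL_N$ of either $V_x$ or $V_y$.

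It follows that any $\lambda\in\Lambda$ has trivial component in $\SL_r$, and has exactly two weight spaces in $V_x\oplus V_y$, one of which is $V_x$ or $V_y$. The group $P$ acts transitively on the complements of this subspace. After conjugating, we may therefore assume that $\lambda(\tau)$ acts on $V_x$ and $V_y$ by scalars $\tau^a$ and $\tau^b$. Its determinant is $1$, so \eqref{eq:dims} gives $a+2b=0$. But then $\lambda$ fixes $K$, which contradicts Theorem~\ref{thm:kempf}(1). Thus $K$ is semistable.

The substitution $x\mapsto\tau^{-2}x$, $y\mapsto\tau y$ has determinant $1$ and sends $K+E$ to $K+\tau^3E$. So every invariant takes the same value at $K+E$ as at $K$. Some homogeneous invariant of positive degree is nonzero at $K$, and therefore $K+E$ is semistable too.
\end{proof}

\section{Nonsingular zeros of the perturbed systems}\label{sec:zeros}

\subsection{The hidden equations}
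Let $E_1,\ldots,E_s$ be cubic forms over $\Q$ in the variables $y_{ja}$, and set
\begin{equation}\label{eq:F}
F^\nu_i=K^\nu_i+E_\nu\qquad(1\le i\le m,\ 1\le\nu\le s).
\end{equation}
This system is semistable by Proposition~\ref{prop:semistable}. The relations \eqref{eq:syzygy} become
\begin{equation}\label{eq:hidden}
\sum_{i=1}^m q_iF^\nu_i=q\,E_\nu .
\end{equation}

\begin{lemma}\label{lem:bundle}
\leavevmode
\begin{enumerate}
\item Every nonsingular real zero $(x,y)$ of $F$ has $q(y)\ne0$.
\item The projection $(x,y)\mapsto y$ makes $\{F=0,\ q\ne0\}$ a vector bundle over $\{E_1=\cdots=E_s=0,\ q\ne0\}$.
\item A zero $(x,y)$ of $F$ with $q(y)\neq0$ is nonsingular if and only if $y$ is a nonsingular zero of $(E_1,\ldots,E_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $q$ is positive definite in $y$. Every monomial of $F$ has degree at least $2$ in $y$, so the Jacobian matrix vanishes when $y=0$. This proves (1).

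The set $q\ne0$ is covered by the open sets $qq_l\ne0$ for $1\le l\le m$. On such a set, compare the $r$ functions $F^\nu_i$ with the $r$ functions
\begin{equation}\label{eq:newgens}
K^\nu_i\quad(i\ne l,\ 1\le\nu\le s),\qquad E_\nu\quad(1\le\nu\le s).
\end{equation}
By \eqref{eq:hidden} we have $E_\nu=q^{-1}\sum_iq_iF^\nu_i$, and then $K^\nu_i=F^\nu_i-E_\nu$. Conversely, $F^\nu_i=K^\nu_i+E_\nu$ for $i\ne l$, and \eqref{eq:syzygy} gives
\[ F^\nu_l=E_\nu-q_l^{-1}\sum_{i\ne l}q_iK^\nu_i . \]
So the two lists generate the same ideal. They have the same zeros, and their Jacobian matrices have the same rank at each zero.

For $i\ne l$, the variable $x^\nu_{il}$ occurs in $K^\nu_i$ with the invertible coefficient $q_l$, and it occurs in no other member of \eqref{eq:newgens}. The equations $K^\nu_i=0$ with $i\ne l$ therefore express these $s(m-1)$ variables linearly in terms of the remaining $x$-variables. This proves (2). It also shows that the Jacobian matrix of \eqref{eq:newgens} has rank $s(m-1)$ more than that of $(E_1,\ldots,E_s)$, which proves (3).
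\end{proof}

\begin{remark}\label{rem:general}
The proof of (2) and (3) uses only that the $q_j$ and $E_\nu$ are polynomials in $y$ and that $q=\sum_jq_j$. In particular it does not use homogeneity.
\end{remark}

\subsection{Counterexamples to the Hasse principle}
Selmer \cite{Selmer} proved that the smooth plane cubic $3a^3+4b^3+5c^3=0$ has points over every completion of $\Q$ and no rational point.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $s=1$ and $m=r$, so that $N=3r(r-1)/2$. There are $r(r-1)\ge6$ variables $y_{ja}$. Call three of them $a,b,c$, and let $F$ be given by \eqref{eq:F} with
\[ E_1=3a^3+4b^3+5c^3. \]
A zero $y$ of $E_1$ is nonsingular exactly when $(a,b,c)\ne0$. Over each completion of $\Q$ there is such a zero, and we may choose the other coordinates of $y$ so that $q(y)\ne0$. Then $(0,y)$ is a nonsingular zero of $F$, by Lemma~\ref{lem:bundle}. On the other hand, the same lemma shows that a nonsingular rational zero of $F$ would give a rational point on Selmer's curve. So the semistable system $F$ violates the smooth Hasse principle, and $S(r)>N$.
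\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
With the same variables, and omitting the index $\nu$, let
\[ G_i=\sum_{j=1}^r x_{ij}(q_j+1)+3a^3+4b^3+5\qquad(1\le i\le r). \]
The cubic parts form a semistable system by Proposition~\ref{prop:semistable}. We have
\[ \sum_{i=1}^r(q_i+1)G_i=(q+r)(3a^3+4b^3+5). \]
Neither factor on the right vanishes at a rational point, so the $G_i$ have no common rational zero.

Selmer's curve is smooth and everywhere locally soluble, so it has infinitely many points over each completion. In particular it has one with $c=1$. Choose the other coordinates of $y$ so that $q(y)+r\ne0$. By Remark~\ref{rem:general}, applied with $q_j+1$ in place of $q_j$, the point $(0,y)$ is a nonsingular common zero of the $G_i$.
\end{proof}

\subsection{Arbitrary varieties}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Introducing a new coordinate $w$ and the equation $w=z_iz_j$ does not change $U$, and it preserves the independence of the differentials. So does replacing $z_iz_j$ by $w$ in the other equations. Repeating this, we may assume that $U$ is defined by polynomials $g_1,\ldots,g_s$ of degree at most $2$ in $z_1,\ldots,z_n$, with differentials independent along $U$. Adding further coordinates and setting them equal to zero, we may also assume that $s\ge2$. Put
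\[ E_\nu=z_0^3\,g_\nu(z_1/z_0,\ldots,z_n/z_0). \]
Each $E_\nu$ is a cubic form divisible by $z_0$. On the hyperplane $z_0=0$ all the differentials $dE_\nu$ are multiples of $dz_0$, so there are no nonsingular zeros there. The locus of nonsingular zeros of $(E_1,\ldots,E_s)$ in $\Aff^{n+1}$ is therefore $\G_m\times U$.

Let $r=sm$, where $m\ge3$ is large enough that $e=sm(m-1)-(n+1)$ is positive. Identify $z_0,\ldots,z_n$ with some of the $y_{ja}$, and define $F$ by \eqref{eq:F}. This is a semistable system in $3r(r-s)/(2s)$ variables. Let $X^\circ$ be the set of its nonsingular zeros with $q\ne0$. By Lemma~\ref{lem:bundle}, $X^\circ$ contains every nonsingular real zero, and it is a vector bundle over the open subset $q\ne0$ of $\Aff^e\times\G_m\times U$. Given a point of $U(L)$, we can make $q$ nonzero by a choice of the coordinates in $\Aff^e(L)$. So $X^\circ(L)\to U(L)$ is surjective.
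\end{proof}

\begin{remark}
Taking $U$ to be a conic without real points gives semistable systems, with $N/r$ arbitrarily large, that have nonsingular complex zeros but no nonsingular real zero. Taking $U$ to be a curve with a finite nonempty set of rational points gives systems whose nonsingular rational zeros exist but are not Zariski dense in $X^\circ$.
\end{remark}

\subsection{Reduction modulo $p$}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $s=1$ and $m=r$, and consider $K$ over $\F_p$. It is semistable by Proposition~\ref{prop:semistable}. Let $(x,y)$ be a zero of $K$ over $\overline{\F}_p$. Differentiating \eqref{eq:syzygy} gives $\sum_iq_i(y)\,dK_i=0$ at this point. So the zero is singular unless every $q_i(y)$ vanishes. In that remaining case $dK_i=\sum_jx_{ij}\,dq_j$. An alternating matrix of odd size is singular, so the $dK_i$ are again dependent.

The lifts of $K$ to $\Z_p$ are Zariski dense in the space of all systems over $\Q_p$. Those defining a smooth complete intersection form a nonempty Zariski open set, so some lift has this property.
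\end{proof}

\section{Systems in more than $72r^2$ variables}\label{sec:upper}

We now work in characteristic $0$. The next two lemmas are known, and we include their short proofs. Versions of the first appear in \cite{HB,Semi}; for the second, compare \cite{KLP}.

\begin{lemma}\label{lem:h}
Let $F$ be a semistable system of $r$ cubic forms in $N$ variables over an algebraically closed field. If a nontrivial linear combination of the $F_i$ vanishes on a linear subspace of codimension $h$, then $h\ge N/(3r)$.
\end{lemma}

\begin{proof}
We may assume that the combination is $F_1$ and that the subspace is $z_1=\cdots=z_h=0$. Let $F_\tau$ be obtained from $F$ by multiplying $z_1,\ldots,z_h$ by $\tau$ and dividing the first form by $\tau$. Its coefficients are polynomials in $\tau$. Choose a homogeneous invariant $I$ of degree $D>0$ with $I(F)\ne0$. Under $(A,B)\in\GL_r\times\GL_N$ it is multiplied by $(\det A)^{D/r}(\det B)^{3D/N}$. Hence
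\[ I(F_\tau)=\tau^{D(3h/N-1/r)}I(F). \]
The left side is a polynomial in $\tau$, so the exponent is nonnegative.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $f$ be a cubic form over an algebraically closed field, and suppose that the affine variety $\nabla f=0$ has codimension $c$. Then $f$ vanishes on a linear subspace of codimension $c$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of codimension $c$, with its reduced structure, and let $z$ be a smooth point of $Z$. Since $f$ and $\nabla f$ vanish on $Z$, the form $f$ lies in the square of the ideal of $Z$ in the local ring at $z$. If $v$ is tangent to $Z$ at $z$, then every $g$ in this ideal has $g(z+tv)=O(t^2)$. Therefore $f(z+tv)=O(t^4)$. This polynomial has degree at most $3$ in $t$, so it vanishes identically. Its coefficient of $t^3$ is $f(v)$. Thus $f$ vanishes on the tangent space.
\end{proof}

The analytic input is the following result of Rydin Myerson. It is obtained by combining the main theorem of \cite{RM18} with the bound for the auxiliary inequality proved in \cite{RM19}.

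\begin{theorem}[Rydin Myerson]\label{thm:RM}
Let $F$ be a system of $r$ cubic forms over $\Z$ in $N$ variables whose affine zero locus has dimension $N-r$. Let $\sigma$ be the largest dimension of the affine variety $\nabla f=0$, as $f$ runs over the nontrivial real linear combinations of the $F_i$. Suppose that $N-\sigma>24r$, and that $F$ has a nonsingular zero over every completion of $\Q$. Then, for large $P$, the number of integer zeros of $F$ in $[-P,P]^N$ is $\gg P^{N-3r}$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $F$ be semistable with $N>72r^2$, and suppose that it has a nonsingular zero over every completion. We may assume that its coefficients are integers. By Lemmas~\ref{lem:h} and~\ref{lem:sing}, the variety $\nabla f=0$ has codimension at least $N/(3r)>24r$ for every nontrivial complex combination $f$ of the $F_i$.

The locus $Z$ where the Jacobian matrix has rank less than $r$ is the union of these varieties over a projective space of dimension $r-1$. So $\dim Z<N-23r$. Every component of $\{F=0\}$ has dimension at least $N-r$, and is therefore not contained in $Z$. Hence $\{F=0\}$ has dimension exactly $N-r$, and Theorem~\ref{thm:RM} gives $\gg P^{N-3r}$ integer zeros in $[-P,P]^N$. Only $O(P^{\dim Z})$ of these lie on $Z$. So $F$ has a nonsingular rational zero.
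\end{proof}

\begin{remark}
Let $h(F)$ be the least codimension of a complex linear subspace on which some nontrivial complex combination of the $F_i$ vanishes. The proof above shows that the smooth Hasse principle holds whenever $h(F)>24r$. By Lemma~\ref{lem:h}, the counterexample in Section~\ref{sec:zeros} has $h(F)\ge(r-1)/2$. So the linear dependence on $r$ in this criterion is also best possible.
\end{remark}

\begin{thebibliography}{RM19}

\bibitem[Bir57]{Birch}
B.~J. Birch, \emph{Homogeneous forms of odd degree in a large number of variables}, Mathematika \textbf{4} (1957), 102--105.

\bibitem[Die08]{Dietmann08}
R.~Dietmann, \emph{Systems of cubic forms}, J. London Math. Soc. (2) \textbf{77} (2008), 666--686.

\bibitem[Die26]{Dietmann26}
R.~Dietmann, \emph{Systems of cubic forms over $p$-adic fields}, preprint, arXiv:2611.39908.

\bibitem[HB10]{HB}
D.~R. Heath-Brown, \emph{Zeros of systems of $\mathfrak p$-adic quadratic forms}, Compos. Math. \textbf{146} (2010), 271--287.

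\bibitem[KLP24]{KLP}
D.~Kazhdan, A.~Lampert and A.~Polishchuk, \emph{Schmidt rank and singularities}, Ukrainian Math. J. \textbf{75} (2024).

\bibitem[Kem78]{Kempf}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[RM18]{RM18}
S.~L. Rydin Myerson, \emph{Quadratic forms and systems of forms in many variables}, Invent. Math. \textbf{213} (2018), 205--235.

\bibitem[RM19]{RM19}
S.~L. Rydin Myerson, \emph{Systems of cubic forms in many variables}, J. Reine Angew. Math. \textbf{757} (2019), 309--328.

\bibitem[Sch82]{Schmidt}
W.~M. Schmidt, \emph{On cubic polynomials IV. Systems of rational equations}, Monatsh. Math. \textbf{93} (1982), 329--348.

\bibitem[Sel51]{Selmer}
E.~S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math. \textbf{85} (1951), 203--362.

\bibitem[Sys26]{Semi}
\emph{Systems of cubic forms: Semistability, minimal models and local solubility}, preprint, arXiv:2612.43720.

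\end{thebibliography}

\end{document}
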